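# Haagerup's problem on subadditive weights: its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup asked whether every normal subadditive weight on a von Neumann algebra is σ-weakly lower semicontinuous. Choi and Jo gave a counterexample on $B(\ell^2)$. We prove that the answer is affirmative exactly for finite von Neumann algebras. In an arbitrary von Neumann algebra we determine the positive elements at which lower semicontinuity can fail, and we show that a normal subadditive weight is σ-weakly lower semicontinuous whenever it is norm lower semicontinuous. In particular, there is no finite-valued counterexample. We also prove that normality of a subadditive weight is determined on abelian subalgebras, which extends the Blecher–Choi theorem for weights.

## 1. Introduction

Let $M$ be a von Neumann algebra. No separability or σ-finiteness is assumed. A *subadditive weight* on $M$ is a map $\varphi:M^+\to[0,\infty]$ that is increasing, subadditive and positively homogeneous, with $0\cdot\infty=0$. It is

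- *normal* if $x_i\uparrow x$ implies $\varphi(x_i)\uparrow\varphi(x)$ for bounded increasing nets;
- *faithful* if it vanishes only at $0$;
- *semifinite* if the left ideal $\{a:\varphi(a^*a)<\infty\}$ is σ-weakly dense.

We abbreviate "lower semicontinuous" to *lsc*, and write $\bar\varphi$ for the largest σ-weakly lsc function below $\varphi$.

### Previously known results

Haagerup [Ha] proved that normal additive weights are σ-weakly lsc. He also proved that a σ-weakly lsc subadditive weight is a pointwise supremum of normal positive functionals [Ha, §2]. His Problem 1.10 asks whether every normal subadditive weight is σ-weakly lsc.

Bikchentaev answered this affirmatively for abelian algebras [B1]. He then did so for finite-dimensional algebras and, under an additional condition on the weight, for atomic algebras [B2]. Choi and Jo [CJ] constructed a normal subadditive weight on $B(\ell^2)$ that is not lsc at a rank-one projection, where it takes the value $\infty$. To our knowledge the problem has remained open for $\mathrm{II}_1$ factors, and for finite-valued subadditive weights on general algebras.

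Blecher and Choi [BC] (see also the appendix of [BL]) recently solved Haagerup's Problem 1.11: an additive weight that is normal on every abelian von Neumann subalgebra is normal.

### New results

The first theorem settles Problem 1.10 for every von Neumann algebra.

**Theorem A.** *Every normal subadditive weight on $M$ is σ-weakly lsc if and only if $M$ is finite.*

It follows from a pointwise classification. For $x\in M^+$, let $\mathcal Z_x$ be the set of central projections $z$ such that $z1_{[0,\varepsilon)}(x)$ is a finite projection for some $\varepsilon>0$. This set is upward directed. Put $z_x=\sup\mathcal Z_x$.

**Theorem B.** *Let $x\in M^+$.*

1. *If $z_xx=x$, then every normal subadditive weight on $M$ is σ-weakly lsc at $x$.*
2. *If $z_xx\ne x$, then for every $T\in(1,\infty]$ there are a faithful semifinite normal subadditive weight $\varphi$ and a sequence $x_k\in M^+$ such that*
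$$\|x_k-x\|\to0,\qquad \varphi(x_k)\le1,\qquad \varphi(x)=T.$$

Thus the nonzero points of automatic lower semicontinuity in $B(H)$ are exactly the positive Fredholm operators. In a type III factor they are exactly the positive invertible elements.

The next theorem gives a corrected form of Haagerup's statement that holds in every algebra.

**Theorem C.** *Let $\varphi$ be a normal subadditive weight on any von Neumann algebra.*

1. *$\varphi$ is σ-weakly lsc if and only if it is norm lsc. In particular, it is σ-weakly lsc if $\varphi(1)<\infty$.*
2. *If $\bar\varphi(1-f)<\infty$ for some finite projection $f$, then $\varphi$ is σ-weakly lsc.*
3. *If $\varphi(x)>0$, there is a normal positive functional $\omega\le\varphi$ with $\omega(x)>0$.*

Finally, the answer to Problem 1.11 remains affirmative without additivity.

**Theorem D.** *A subadditive weight that is normal on every abelian von Neumann subalgebra is normal.*

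### Sources of the methods

We use variants of the noncommutative Egorov and Lusin arguments of Saitô (see [T, §II.4]), and the iteration from the proof of the open mapping theorem.

The proof of Theorem D shares its outline with [BC]: first treat norm convergent series by orthogonalization, then use an Egorov argument and elements of finite spectrum. However, the proof in [BC] uses the GNS Hilbert space and passes through norm lower semicontinuity. By Theorem B(2), that route is unavailable for subadditive weights.

Like the example in [CJ], our counterexamples couple one fixed vector to an orthogonal sequence.

## 2. Preliminaries

We write $s(x)$ for the support of $x\ge0$, $\ell(a)$ for the left support of $a$, and $|a|^2=a^*a$. We use the comparison theory of projections [KR, Chapter 6] and the following standard fact.

**(F)** If $0\le y\le w$, there is a contraction $c\in Ms(w)$ with $y^{1/2}=cw^{1/2}$. The element $u=c^*c$ is the unique element of $s(w)Ms(w)$ with $y=w^{1/2}uw^{1/2}$. The map $y\mapsto u$ is an affine order isomorphism of $[0,w]$ onto $[0,s(w)]$.

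For a subadditive weight $\varphi$, put $N(a)=\varphi(a^*a)^{1/2}$. The inequalities
$$|a+b|^2\le(1+\lambda)|a|^2+(1+\lambda^{-1})|b|^2\quad(\lambda>0),\qquad |ca|^2\le\|c\|^2|a|^2$$
give
$$N(a+b)\le N(a)+N(b),\qquad N(ca)\le\|c\|N(a).$$

The function $\bar\varphi$ is the gauge of the σ-weak closure of the convex set $C=\{x\in M^+:\varphi(x)\le1\}$. Moreover, $\varphi$ is σ-weakly lsc at $x$ exactly when $\varphi(x)=\bar\varphi(x)$. Put $\bar N(a)=\bar\varphi(a^*a)^{1/2}$.

**Lemma 1.** *The function $\bar\varphi$ is a subadditive weight. If $\bar N(a)<t$, $\omega\in M_*^+$ and $\varepsilon>0$, then there is $b\in M$ with*
$$N(b)<t,\qquad \omega\big((a-b)(a-b)^*\big)<\varepsilon.$$

*Proof.* Let $K=\{b:N(b)\le1\}$. Since $K$ and $C$ are convex, each has the same closure in the σ-weak, σ-strong and σ-strong\* topologies. We claim that
$$a\in\overline K\iff a^*a\in\overline C .$$

If $b_i\in K$ and $b_i\to a$ σ-strongly, then $\omega(b_i^*b_i)\to\omega(a^*a)$ for every $\omega\in M_*^+$. Hence $a^*a\in\overline C$.

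Conversely, suppose $y_i\in C$ and $y_i\to a^*a$ σ-strongly. By Kaplansky's theorem, a continuous real function that vanishes at $0$ and has at most linear growth is strongly continuous on the set of all self-adjoint operators [P, Proposition 2.3.2]. Applying this in an infinite amplification gives $y_i^{1/2}\to|a|$ σ-strongly. If $a=v|a|$ is the polar decomposition, then $vy_i^{1/2}\in K$ and $vy_i^{1/2}\to a$. This proves the claim.

The approximation statement follows from the claim by scaling. As the gauge of a convex set, $\bar\varphi$ is homogeneous and subadditive. It is increasing by (F) and the claim, because $c\overline K\subset\overline K$ for every contraction $c$. ∎

We need the following form of Egorov's theorem.

**Lemma 2.** *Let $\omega$ be a normal state with support $e$, and let $d_n\in M$ satisfy $\omega(d_nd_n^*)\le8^{-n}$ for $n\ge1$. Then there are projections $p_m\uparrow e$ with*
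$$\|p_md_n\|\le m2^{-n}\qquad(m,n\ge1).$$

*Proof.* Put $h_k=e+\sum_{n\le k}4^ned_nd_n^*e$, so that $\omega(h_k)\le2$. The inverses $h_k^{-1}$, taken in $eMe$, decrease to some $g\ge0$. For $q=e-s(g)$, the Cauchy–Schwarz inequality gives
$$\omega(q)^2=|\omega(qh_k^{-1/2}\,h_k^{1/2})|^2\le2\,\omega(qh_k^{-1}q)\to0.$$
Hence $s(g)=e$, and $p_m=1_{[m^{-2},\infty)}(g)$ increases to $e$. Since $p_m\le m^2h_n^{-1}$,
$$\|p_md_n\|^2\le m^2\|d_n^*h_n^{-1}d_n\|=m^2\|h_n^{-1/2}d_nd_n^*h_n^{-1/2}\|\le m^24^{-n}.\qquad∎$$

## 3. A countable triangle inequality

Call $\varphi$ *abelian-normal* if it is normal on every abelian von Neumann subalgebra. Equivalently, it preserves the suprema of bounded increasing nets of mutually commuting elements.

**Proposition 3.** *Let $\varphi$ be an abelian-normal subadditive weight. If $\sum_n\|a_n\|<\infty$, then*
$$N\Big(\sum_na_n\Big)\le\sum_nN(a_n).$$

*Proof.* The subadditive weight $\psi=\varphi+\|\cdot\|$ is abelian-normal and dominates the norm. We first prove that, for $x_n\ge0$ with $\sum_n\psi(x_n)<\infty$,
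$$\psi\Big(\sum_nx_n\Big)\le\sum_n\psi(x_n).\tag{1}$$

Put $x=\sum_nx_n$ and fix $t>\sum_n\psi(x_n)$. We will construct mutually orthogonal projections $q_1,q_2,\dots$ and elements $w_k\in(q_kMq_k)^+$. Write
$$g_k=1-\sum_{j\le k}q_j,\qquad W_k=\sum_{j\le k}w_j.$$
At the same time we construct series $r_k=\sum_nx_{k,n}$ with terms in $(g_kMg_k)^+$ such that:

- (a) $x\le W_k+r_k$;
- (b) $\sum_n\psi(x_{k,n})<\infty$, and $t_k:=\sup_m\psi\big(W_k+\sum_{n\le m}x_{k,n}\big)<t$;
- (c) $\|r_k\|\le1/k$ if $k\ge1$.

Start with $g_0=1$, $W_0=0$ and $x_{0,n}=x_n$. Suppose stage $k$ is complete. Put $\eta=1/(2k+2)$ and choose $\delta>0$ with
$$2\delta\le\eta,\qquad t_k+4\delta+6\delta t/\eta<t.$$
Choose $m$ with $\sum_{n>m}\psi(x_{k,n})\le\delta$, and set
$$y=\sum_{n\le m}x_{k,n},\qquad q=q_{k+1}=1_{[\eta,\infty)}(y),\qquad g=g_{k+1}=g_k-q.$$
Then $\psi(q)\le\psi(y)/\eta\le t/\eta$. Every $v\in(g_kMg_k)^+$ satisfies
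$$v\le2qvq+2gvg,\qquad gvg\le2v+2qvq,\qquad qvq\le\psi(v)q.\tag{2}$$
Define
$$w_{k+1}=yq+2\delta q,\qquad r_{k+1}=yg+\sum_{n>m}2gx_{k,n}g,$$
where $yg$ is the first term of the new series.

By (2), $r_k\le w_{k+1}+r_{k+1}$, which gives (a). Also by (2),
$$\sum_{n>m}\psi(2gx_{k,n}g)\le4\delta(1+t/\eta).$$
Since $yq+yg=y$, it follows that
$$t_{k+1}\le\psi(W_k+y)+2\delta t/\eta+4\delta(1+t/\eta)<t,$$
which gives (b). Finally, $\|r_{k+1}\|\le\eta+2\delta\le1/(k+1)$, which gives (c).

The $W_k$ commute, increase, and satisfy $\|W_k\|\le\psi(W_k)<t$. Their supremum $W$ therefore has $\psi(W)\le t$. By (a) and (c), $x\le W$. This proves (1).

For the proposition, we may assume that $\sum_nN(a_n)<\infty$ and that every $a_n$ is nonzero. The numbers $\rho_n=\psi(a_n^*a_n)^{1/2}$ are then positive and summable. By Cauchy–Schwarz,
$$\Big|\sum_{n>k}a_n\Big|^2\le\Big(\sum_{n>k}\rho_n\Big)\sum_{n>k}\rho_n^{-1}a_n^*a_n.$$
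So (1) gives $N(\sum_{n>k}a_n)\le\sum_{n>k}\rho_n$, which tends to $0$. The finite triangle inequality completes the proof. ∎

## 4. Proof of Theorem D

Let $\varphi$ be abelian-normal, and let $x_i\uparrow x$ with $t^2=\sup_i\varphi(x_i)<\infty$. We must show that $\varphi(x)\le t^2$. The element $x$ is the supremum of an increasing sequence of positive step functions of $x$. It therefore suffices to prove $\varphi(y)\le t^2$ whenever $0\le y\le x$ and $y$ has finite spectrum.

Put $s=s(x)$. By (F), we can write $y^{1/2}=cx^{1/2}$ with $\|c\|\le1$, and $x_i=x^{1/2}u_ix^{1/2}$ with $0\le u_i\uparrow s$. Define
$$b_i=cu_ix^{1/2},\qquad d_i=c(s-u_i)^{1/2}.$$
Then $b_i^*b_i\le x_i$, so $N(b_i)\le t$. Also $d_id_i^*\downarrow0$.

For a projection $p$ and $i\le j$, we have the factorization
$$p(b_j-b_i)=\big[pc(u_j-u_i)^{1/2}\big]\,\big[(u_j-u_i)^{1/2}x^{1/2}\big].$$
The first factor has norm at most $\|pd_i\|$. The square of the modulus of the second is $x_j-x_i$. Consequently
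$$N(p(b_j-b_i))\le t\|pd_i\|,\qquad\|p(b_j-b_i)\|\le\|x\|^{1/2}\|pd_i\|.\tag{3}$$
In the same way,
$$\|p(y^{1/2}-b_i)\|\le\|x\|^{1/2}\|pd_i\|.\tag{4}$$

Write $1=\sum_\alpha e_\alpha$, where each $e_\alpha$ is the support of a normal state $\omega_\alpha$ and lies under an eigenprojection of $y$. Fix a finite set $F$ of indices. Choose $i_1\le i_2\le\cdots$ with $\omega_\alpha(d_{i_n}d_{i_n}^*)\le8^{-n}$ for all $\alpha\in F$. Apply Lemma 2 for each $\alpha\in F$ and add the resulting projections. We obtain projections
$$p_m\uparrow e_F:=\sum_{\alpha\in F}e_\alpha$$
that commute with $y$ and satisfy $\sum_n\|p_md_{i_n}\|<\infty$.

By (3) and (4), for every $k$,
$$p_my^{1/2}=p_mb_{i_k}+\sum_{n\ge k}p_m(b_{i_{n+1}}-b_{i_n}),$$
and the series converges absolutely in norm. Proposition 3 gives
$$N(p_my^{1/2})\le t+t\sum_{n\ge k}\|p_md_{i_n}\|.$$
Letting $k\to\infty$ yields $\varphi(yp_m)\le t^2$. Now apply abelian-normality first to $yp_m\uparrow ye_F$, and then to $ye_F\uparrow y$. This gives $\varphi(y)\le t^2$. ∎

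## 5. Proof of Theorem C(1) and C(3)

The supports $e$ of normal states form an upward directed family with supremum $1$. Thus, for normal $\varphi$,
$$N(a)=\sup_eN(ea).\tag{5}$$

**Proof of C(1).** A σ-weakly lsc function is norm lsc. Conversely, let $\varphi$ be normal and norm lsc, and suppose $\bar N(a)<t$.

Let $\omega$ be a normal state with support $e$. Lemma 1 gives $b_n$ with $N(b_n)<t$ and $\omega((a-b_n)(a-b_n)^*)\le8^{-n}$. Lemma 2 gives projections $p_m\uparrow e$ such that $p_mb_n\to p_ma$ in norm for each $m$. By norm lower semicontinuity, $N(p_ma)\le t$. Since $a^*p_ma\uparrow a^*ea$, normality gives $N(ea)\le t$. By (5), $N(a)\le t$. Hence $\varphi=\bar\varphi$.

If $\varphi(1)<\infty$, the inequality $x\le y+\|x-y\|1$ shows that $\varphi$ is norm continuous. ∎

**Proof of C(3).** By Haagerup's theorem quoted in the introduction, $\bar\varphi$ is a supremum of normal positive functionals. So it suffices to show that $\bar N(a)=0$ implies $N(a)=0$.

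Choose $b_n$ and $p_m$ as in the previous proof, now with $N(b_n)<2^{-n}$. For every $k$,
$$p_ma=p_mb_k+\sum_{n\ge k}p_m(b_{n+1}-b_n),$$
and the series converges absolutely in norm. Proposition 3 gives $N(p_ma)\le4\cdot2^{-k}$, so $N(p_ma)=0$. Normality and (5) give $N(a)=0$. ∎

## 6. Proof of Theorem C(2) and Theorem B(1)

Finiteness enters only through the following lemma.

**Lemma 4.** *Let $\psi$ be a subadditive weight, and let $f$ be a finite projection with $\psi(1-f)<\infty$. For every $\omega\in M_*^+$ and $\varepsilon>0$ there is a projection $q$ with $\psi(q)<\infty$ such that*
$$\omega\big(\ell(r(1-q))\big)<\varepsilon\quad\text{for all } r\in M \text{ with }\psi(r^*r)<\infty.$$

*Proof.* Let $P=\{y\in(fMf)^+:\psi(y)<\infty\}$ and $s=\sup_{y\in P}s(y)\le f$. Since $P$ is a convex cone, these supports are upward directed. For $y\in P$, the projections $1_{[1/n,\infty)}(y)$ belong to $P$ and increase to $s(y)$. Hence there is a net of projections $s_i\in P$ with $s_i\le s$ and $s_i\to s$ σ-weakly. Put $q_i=1-f+s_i$, so that $\psi(q_i)<\infty$.

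If $\psi(r^*r)<\infty$, the identity $rf=r-r(1-f)$ shows that $|rf|^2\in P$. Thus $rf=rs$, and $r(1-q_i)=r(s-s_i)$. It follows that
$$\ell(r(1-q_i))\precsim s-s_i.$$

Suppose that no $q_i$ has the required property. Then there are partial isometries $v_i$ with $v_i^*v_i\le s-s_i$ and $\omega(v_iv_i^*)\ge\varepsilon$. Let $h\ge0$ be a σ-weak cluster point of the net $v_iv_i^*$. Then $\omega(h)\ge\varepsilon$.

Let $\tau$ be a finite normal trace on $fMf$, and let $c\in Mf$. Since $v_i^*c\in fMf$,
$$\tau(c^*v_iv_i^*c)=\tau(v_i^*cc^*v_i)\le\|c\|^2\tau(s-s_i)\to0.$$
So $\tau(c^*hc)=0$. As $fMf$ is finite, such traces form a faithful family, and hence $hMf=0$. Therefore $hz=0$, where $z$ is the central support of $f$. But $v_iv_i^*\le z$ for all $i$, so $h=hz=0$. This is a contradiction. ∎

**Proof of C(2).** Assume that $\varphi$ is normal, $f$ is finite, and $\bar\varphi(1-f)<\infty$.

*Step 1. Let $\bar N(a)<t$, let $e$ be a projection, and let $\omega\in M_*^+$ and $\varepsilon>0$. Then there are a projection $p\le e$ and $b\in M$ with*
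$$\omega(e-p)<\varepsilon,\qquad N(b)<t,\qquad\|pa-b\|<\varepsilon,\qquad\bar N(pa-b)<\varepsilon.$$

Take $q$ from Lemma 4, applied to $\bar\varphi$, $\omega$ and $\varepsilon/2$. Choose $\eta>0$ with $\eta(1+\bar N(q))<\varepsilon$. By Lemma 1, applied to $\omega(e\,\cdot\,e)$, there is $c$ with $N(c)<t$ such that $d=e(a-c)$ satisfies $\omega(dd^*)<\eta^2\varepsilon/2$. Put
$$p'=e-1_{(\eta^2,\infty)}(dd^*),\qquad r=p'd.$$
Then $\omega(e-p')<\varepsilon/2$ and $\|r\|\le\eta$. Also $\bar N(r)\le\bar N(a)+\bar N(c)<\infty$.

The projection $l=\ell(r(1-q))$ lies under $p'$, and $\omega(l)<\varepsilon/2$ by the choice of $q$. Set $p=p'-l$ and $b=pc$. Then $\omega(e-p)<\varepsilon$, $N(b)<t$, and
$$pa-b=pr=prq.$$
Hence $\|pa-b\|\le\eta$ and $\bar N(pa-b)\le\eta\bar N(q)$, as required.

*Step 2. Let $\bar N(a)<t$ and let $e$ be a projection. Then $e$ is a σ-weak limit of projections $p\le e$ with $N(pa)\le t$.*

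Fix $\omega\in M_*^+$ and $\varepsilon>0$ with $\bar N(a)<t-\varepsilon$. Put
$$r_0=a,\qquad p_0=e,\qquad t_0=t-\varepsilon,\qquad t_n=2^{-n}\varepsilon\quad(n\ge1).$$
Apply Step 1 successively to $r_{n-1}$ and $p_{n-1}$. This gives projections $p_n\le p_{n-1}$ and elements $b_n$ and $r_n=p_nr_{n-1}-b_n$ such that
$$\omega(p_{n-1}-p_n)<t_n,\qquad N(b_n)<t_{n-1},\qquad\|r_n\|<t_n,\qquad\bar N(r_n)<t_n.$$
Let $p=\inf_np_n$. Then $\omega(e-p)\le\varepsilon$. Since $pb_n=pr_{n-1}-pr_n$, we have $pa=\sum_{n\ge1}pb_n$, with absolute convergence in norm. Proposition 3 gives $N(pa)\le\sum_{n\ge0}t_n=t$. Since $\omega$ is arbitrary and $\varepsilon$ can be arbitrarily small, the assertion follows.

*Step 3. If $x\ge0$ and $\varphi(s(x))<\infty$, then $\varphi(x)=\bar\varphi(x)$.*

Let $e=s(x)$. By C(1), the restriction of $\varphi$ to $eMe$ is σ-weakly lsc. Let $t>\bar N(x^{1/2})$. Step 2 gives projections $p_i\to e$ with $\varphi(x^{1/2}p_ix^{1/2})\le t^2$. The elements $x^{1/2}p_ix^{1/2}$ lie in $eMe$ and converge σ-weakly to $x$. Hence $\varphi(x)\le t^2$.

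*Step 4. If $e$ is a projection with $\bar\varphi(e)<\infty$, then $\varphi(e)<\infty$.*

Apply Step 2 with $a=e$ to a nonzero subprojection of $e$. It shows that this subprojection majorizes a nonzero projection on which $\varphi$ is finite. By Zorn's lemma, $e=\sum_\alpha p_\alpha$ with $\varphi(p_\alpha)<\infty$. By Step 3, every finite partial sum $p_F$ satisfies
$$\varphi(p_F)=\bar\varphi(p_F)\le\bar\varphi(e).$$
Normality gives $\varphi(e)\le\bar\varphi(e)$.

*Step 5. Conclusion.*

Let $\bar\varphi(x)<\infty$, and put $e_n=1_{[1/n,\infty)}(x)\le nx$. By Step 4, $\varphi(e_n)<\infty$. By Step 3, $\varphi(xe_n)=\bar\varphi(xe_n)\le\bar\varphi(x)$. Since $xe_n\uparrow x$, we get $\varphi(x)\le\bar\varphi(x)$. Thus $\varphi=\bar\varphi$. ∎

**Proof of B(1).** Let $\varphi$ be normal and suppose $z_xx=x$. We may assume that $\bar\varphi(x)<\infty$.

For $z\in\mathcal Z_x$, choose $\varepsilon>0$ such that $f=z1_{[0,\varepsilon)}(x)$ is finite. The normal subadditive weight $\varphi_z(y)=\varphi(zy)$ satisfies $\varphi_z\le\varphi$ and $\varphi_z(1-z)=0$. Since $1-f\le(1-z)+\varepsilon^{-1}x$, we have $\overline{\varphi_z}(1-f)<\infty$. By C(2),
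$$\varphi(zx)=\overline{\varphi_z}(x)\le\bar\varphi(x).$$
Finally, $zx\uparrow x$ along $\mathcal Z_x$, so $\varphi(x)\le\bar\varphi(x)$. ∎

## 7. Counterexamples

Let $M$ act on a Hilbert space $H$, let $(\xi_n)$ be any sequence in $H$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Define
$$\psi(y)=\|y\|+\sup_n\langle y\xi_n,\xi_n\rangle,\qquad D=\{y\in M^+:\psi(y)<\infty\}.$$
Then $\psi$ is a faithful normal subadditive weight, and $D$ is a hereditary convex cone.

If $b^*b\in D$, the sequence $(b\xi_n)$ is bounded, so it has a weak limit $L(b)$ along $\mathcal U$. Clearly $L(cb)=cL(b)$ for $c\in M$. Put
$$\theta(y)=\|L(y^{1/2})\|^2\qquad(y\in D).$$
By polar decomposition, $\theta(b^*b)=\|L(b)\|^2$. For $R\in(0,\infty]$, define
$$\varphi_R(y)=\begin{cases}\psi(y)+R\,\theta(y),&y\in D,\\ \infty,&y\notin D.\end{cases}$$

**Lemma 5.** *Each $\varphi_R$ is a faithful normal subadditive weight.*

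*Proof.* Let $w\in D$ and $0\le y\le w$, and write $y=w^{1/2}uw^{1/2}$ as in (F). Then
$$\theta(y)=\langle uL(w^{1/2}),L(w^{1/2})\rangle.$$
This formula shows that the homogeneous function $\theta$ is additive and increasing on $D$. It also shows that $\theta(y_i)\uparrow\theta(w)$ whenever $y_i\uparrow w\in D$. In particular, $\varphi_R$ is a subadditive weight. It is faithful because it dominates the norm.

Suppose $y_i\uparrow w$ and $\sup_i\varphi_R(y_i)<\infty$. Since $\psi$ is normal, $w\in D$. Hence $\psi(y_i)\uparrow\psi(w)$ and $\theta(y_i)\uparrow\theta(w)$, so $\varphi_R(y_i)\uparrow\varphi_R(w)$. This includes the case $R=\infty$, where all $\theta(y_i)$ vanish and therefore $\theta(w)=0$. ∎

**Lemma 6.** *Suppose $z_xx\ne x$. Then there are $\lambda>0$ and mutually orthogonal, equivalent, nonzero projections $e_0,e_1,e_2,\dots$ with*
$$e_0\le1_{[\lambda,\infty)}(x),\qquad e_n\le1_{[0,\lambda16^{-n})}(x)\quad(n\ge1).$$

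*Proof.* Choose a central projection $z\le1-z_x$ such that $zx\ne0$ and $Mz$ is either semifinite or of type III. Choose $\lambda>0$ and a nonzero σ-finite projection $e_0\le z1_{[\lambda,\infty)}(x)$. In the semifinite case, choose $e_0$ to be finite as well.

Put $f_n=z1_{[0,\lambda16^{-n})}(x)$. These projections are orthogonal to $e_0$. By the definition of $z_x$, the projection $z'f_n$ is infinite for every nonzero central projection $z'\le z$. Thus $f_n$ is properly infinite with central support $z$.

We use the following fact [KR, Theorem 6.3.4]: a σ-finite projection is subequivalent to every properly infinite projection whose central support majorizes it.

Suppose $Mz$ is semifinite and $e_1,\dots,e_{n-1}$ have been chosen. Their sum $g$ is finite. Put $h=f_n\wedge(1-g)$. By Kaplansky's formula, $f_n-h\precsim g$, so $f_n-h$ is finite. Hence $h$ is properly infinite with central support $z$, and we can choose $e_n\le h$ with $e_n\sim e_0$.

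Suppose $Mz$ is of type III. Put $g_k=f_k-f_{k+1}$ for $k\ge1$, and $g_\infty=\inf_kf_k$. Each of these projections is zero or properly infinite, so it can be written as $g_k=\sum_{n\ge1}g_{k,n}$ with $g_{k,n}\sim g_k$. The projections
$$h_n=\sum_{n\le k\le\infty}g_{k,n}$$
are mutually orthogonal and satisfy $h_n\le f_n$ and $h_n\sim f_n$. Choose $e_n\le h_n$ with $e_n\sim e_0$. ∎

**Proof of B(2).** Take $\lambda$ and $(e_n)$ from Lemma 6. For $n\ge1$, choose $v_n\in M$ with $v_n^*v_n=e_0$ and $v_nv_n^*=e_n$. Fix a unit vector $\xi\in e_0H$, and apply Lemma 5 to the vectors
$$\xi_n=\xi+2^nv_n\xi.$$

Put $a=x^{1/2}$. Since $\|ae_n\|\le\lambda^{1/2}4^{-n}$, we have $a\xi_n\to a\xi$ in norm. Therefore
$$\psi(x)<\infty,\qquad\theta(x)=\|a\xi\|^2\ge\lambda>0.$$

Let $S_k=\sum_{n\ge k}2^{-n}v_n^*$. Then $\|S_k\|\le2^{1-k}$, and the orthogonality of the $e_n$ gives
$$S_k\xi_n=\begin{cases}0,&n<k,\\ \xi,&n\ge k.\end{cases}$$
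Put $a_k=a(1-S_k)$ and $x_k=a_k^*a_k$. Then $x_k\to x$ in norm. The vector $a_k\xi_n$ equals $a\xi_n$ for $n<k$, and $a\xi_n-a\xi$ for $n\ge k$. These vectors are bounded uniformly in $k$ and $n$, and they tend to $0$ as $n\to\infty$ for fixed $k$. Hence $\theta(x_k)=0$, and there is a finite $B>0$ such that $\psi(x)\le B$ and $\psi(x_k)\le B$ for all $k$.

For every $R\in(0,\infty]$ we now have
$$B^{-1}\varphi_R(x_k)\le1,\qquad B^{-1}\varphi_R(x)=B^{-1}\big(\psi(x)+R\,\theta(x)\big).$$
Given $T\in(1,\infty]$, choose $R$ so that the last quantity equals $T$, and put $\varphi=B^{-1}\varphi_R$.

It remains to check semifiniteness. The operators $u_k=1-S_k-\sum_{n\ge k}e_n$ satisfy $u_k\xi_n=0$ for $n\ge k$, so $\varphi(u_k^*u_k)<\infty$. They converge σ-weakly to $1$. Hence the left ideal $\{b:\varphi(b^*b)<\infty\}$ is σ-weakly dense. ∎

**Proof of Theorem A.** If $M$ is finite, then $z_x=1$ for every $x\in M^+$, and B(1) applies.

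If $M$ is not finite, it has a nonzero properly infinite central projection $z$. Write $z=e+e'$ with $e\sim e'\sim z$, and take $x=e$. For every $\varepsilon>0$ we have $1_{[0,\varepsilon)}(x)\ge e'$. So for each $z'\in\mathcal Z_x$ the projection $z'z\sim z'e'$ is finite, and hence zero. Thus $z_xx=0\ne x$. By B(2), there is a normal subadditive weight on $M$ that is not even norm lsc. ∎
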